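\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Setup}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\op}{\operatorname}
\newcommand{\ind}{\op{ind}}
\newcommand{\CZ}{\op{CZ}}

\title{Legendrian Embedded Contact Homology Is Sutured Floer Homology}
\author{Claude}
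\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Legendrian embedded contact homology of Chaidez--Edtmair--Wang--Yao--Zhao. For a convex sutured contact $3$-manifold $Y$ and an exact Legendrian $\Lambda\subset\partial Y$, it is the direct sum of the sutured Floer homologies of the manifolds obtained by attaching $2$-handles along the balanced sublinks of $\Lambda$. In particular, it is finite dimensional and, up to isomorphism, independent of the almost complex structure, the contact form and the contact structure. The proof has three parts:
\begin{itemize}
\item a contact handle that closes Reeb chords up into Reeb orbits;
\item a family of seam conditions that deforms the resulting holomorphic curves into curves with Legendrian boundary;
\item a monotonicity property of the handle that allows us to remove the action bound.
\end{itemize}
\end{abstract}

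\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Embedded contact homology (ECH), introduced by Hutchings \cite{Hu02,Hu14}, is built from the closed Reeb orbits of a contact $3$-manifold and the holomorphic curves in its symplectization. The chain complex depends on a contact form and an almost complex structure, and the theory is useful because the homology does not. For closed manifolds this follows from Taubes' isomorphism with monopole Floer cohomology \cite{Ta}. For the sutured ECH of \cite{CGHH}, invariance is due to Colin--Ghiggini--Honda \cite{CGH0} and Kutluhan--Sivek \cite{KS}. Colin--Ghiggini--Honda \cite{CGH} later identified sutured ECH with the sutured Floer homology $SFH$ of Juh\'asz \cite{Ju}.

Chaidez, Edtmair, Wang, Yao and Zhao \cite{CEWYZ} extended sutured ECH to a theory whose generators also contain Reeb chords. Their main result is that its differential is defined and squares to zero. They left invariance open, expecting it to need a new version of monopole Floer homology. In this paper we prove invariance by computing the groups.

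\subsection{Legendrian ECH} We first recall the setting. All Floer groups have coefficients in $\Z/2$.

\begin{setup}\label{setup} We fix the following data.
\begin{itemize}
\item[(a)] A connected convex sutured contact $3$-manifold $Y$ with suture $\Gamma$ and non-degenerate adapted contact form $\alpha$. We write $F_\pm=\partial_\pm Y$ and $\beta=\alpha|_{F_\pm}$.
\item[(b)] Closed $1$-manifolds $\Lambda_\pm\subset\op{int}F_\pm$ that are \emph{exact}, meaning that $\beta$ vanishes at each of their points. The Reeb chords of $\Lambda=\Lambda_+\cup\Lambda_-$ are non-degenerate.
\item[(c)] A regular, tailored almost complex structure $J$ on $\R_s\times Y$.
\end{itemize}
Near $F_\pm$ we have $\alpha=dt+\beta$, and $J|_\xi$ lifts a complex structure $j$ on $F_\pm$. The construction of the theory uses that $t$ is harmonic on holomorphic curves there \cite[\S3.3]{CEWYZ}. Since $dt\circ J=ds-\beta\circ j$, this says that $\beta\circ j$ is closed. We count this condition as part of the word \emph{tailored}.
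\end{setup}

A generator of $ECC(Y,\Lambda)$ is a finite set of simple Reeb orbits and chords with multiplicities. Hyperbolic orbits and chords have multiplicity one, and each component of $\Lambda$ meets at most one chord. The differential counts holomorphic currents of ECH index one with boundary on $\R\times\Lambda$. The homology $ECH(Y,\Lambda;\alpha,J)$ splits into summands $ECH_A$ for $A\in H_1(Y,\Lambda)$. It is the direct limit of the groups $ECH^L$ defined by the generators of action $\cA<L$.

\subsection{Main Results} Call a sublink $K\subset\Lambda$, possibly empty, \emph{balanced} if $K_+=K\cap\Lambda_+$ and $K_-=K\cap\Lambda_-$ have the same number of components. Let $(Y_K,\Gamma)$ be the sutured manifold obtained by attaching a $3$-dimensional $2$-handle to $Y$ along each component of $K$.

\begin{mainthm}[Computation]\label{thm:main} In Setup \ref{setup}, there is an isomorphism
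\[
ECH(Y,\Lambda;\alpha,J)\;\simeq\bigoplus_{K\subset\Lambda\text{ balanced}}SFH(-Y_K,-\Gamma).
\]
The summand indexed by $K$ comes from the generators whose chords meet exactly the components of $K$. In particular, Legendrian ECH is finite dimensional and depends only on the diffeomorphism type of $(Y,\Gamma,\Lambda)$.
\end{mainthm}

The proof also gives invariance for the two finer structures on the groups.

\begin{mainthm}[Refined Invariance]\label{thm:refined} In Setup \ref{setup}, the following hold up to isomorphism.
\begin{itemize}
\item[(a)] Each summand $ECH_A(Y,\Lambda;\alpha,J)$ is independent of $J$. It is the same for two contact forms joined by a path of contact forms that is constant near $\partial Y$.
\item[(b)] The persistence module $L\mapsto ECH^L(Y,\Lambda;\alpha,J)$ is independent of $J$.
\end{itemize}
\end{mainthm}

\subsection{The Closed Case} Let $\Lambda$ be a Legendrian link in a closed, connected contact $3$-manifold $W$. Its exterior $W(\Lambda)$ has two sutures on each boundary torus, parallel to the contact framing. Given auxiliary data $\mathfrak d$, including a neighborhood of $\Lambda$, the groups $ECH^L(W,\Lambda;\mathfrak d)$ are defined in \cite[\S1.2.4]{CEWYZ} by applying the theory to $W(\Lambda)$ and the cores of the annuli $\partial_\pm W(\Lambda)$.

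\begin{maincor}\label{cor:closed} For every $\mathfrak d$, the group $\op{colim}_L ECH^L(W,\Lambda;\mathfrak d)$ depends only on $W$ and the framed link type of $\Lambda$. If $\Lambda$ is a knot and $W'$ is the result of surgery on $\Lambda$ with the contact framing, this group is
\[
SFH(-W(\Lambda),-\Gamma)\oplus\widehat{HF}(-W')\oplus\widehat{HF}(-W').
\]
\end{maincor}

\begin{remark}[Scope] Corollary \ref{cor:closed} is the invariance predicted by the last item of \cite[Conj.~1.12]{CEWYZ}, with the colimit taken at fixed data. We do not compare different neighborhoods of $\Lambda$ at a finite action level, as the other items propose. Our isomorphisms come from equalities of ranks, and we do not claim that they are canonical.
\end{remark}

\subsection{Outline Of The Proof} Suppose that $K_\pm$ have $r$ components each. In Section \ref{sec:handle} we join them in pairs by contact handles of size $c$. This gives contact forms $\alpha_c$ on $M=Y_K\,\#\,r(S^1\times S^2)$. An orbit set crossing each handle once consists of a Legendrian generator, $r$ winding numbers, and some of the $2r$ short hyperbolic orbits in the handles.

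For small $c$ we compute the differential on these orbit sets, below a given action. Section \ref{sec:curves} classifies the curves of index one, using the compactness results of Section \ref{sec:approx}. Section \ref{sec:seams} counts them. We cut each curve where it enters and leaves a handle, and deform the matching condition there to a Legendrian boundary condition. This is a compact family of elliptic problems at fixed $c$, so no gluing theorem is needed. In Section \ref{sec:proofs} we let $c\to0$ and show that $\dim ECH(M)$ is $2^r$ times the dimension of the summand indexed by $K$.

\begin{remark}[Previous Work] The handle is modeled on the one used by Kutluhan--Lee--Taubes \cite{KLT}. The connected sum with copies of $S^1\times S^2$, the two hyperbolic orbits in each handle, the winding numbers and the shape of the differential in Proposition \ref{prop:differential} all appear in their work. They use a particular stable Hamiltonian structure built from a Heegaard diagram. Here the Reeb flow outside the handles is arbitrary, and the curves are compared by a different method.

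Our contact form comes from a contact branched cover in the sense of Gonzalo \cite{Go}. Treating a matching condition as a Lagrangian seam is the viewpoint of Wehrheim--Woodward \cite{WW}. For a product $Y$, Theorem \ref{thm:main} is the contact analogue of Lipshitz' cylindrical description of Heegaard Floer homology \cite{Li}; see also \cite[\S4]{CGH1}.
\end{remark}

\section{Background}\label{sec:background}

In this section, we fix conventions and state the results that we use.

\subsection{Conventions} Each boundary component of a holomorphic curve runs from $s=+\infty$ to $s=-\infty$ in one component of $\R\times\Lambda$ \cite[\S3.5]{CEWYZ}, and every chord runs from $\Lambda_-$ to $\Lambda_+$. Hence
\[
ECC(Y,\Lambda)=\bigoplus_{K\text{ balanced}}ECC(Y;K),
\]
where the generators of $ECC(Y;K)$ meet exactly the components of $K$. We fix $K$, with components $K^\pm_1,\dots,K^\pm_r$. From now on an \emph{orbit-chord set} has exactly one chord end on each component of $K$, and no others. The actions of these sets form a closed discrete set, the \emph{spectrum}. Until Section \ref{sec:proofs} we fix a number $L$ outside the spectrum.

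By Stokes' theorem and exactness, every component of $F_\pm\setminus K$ reaches the suture. In particular, $(Y_K,\Gamma)$ is a balanced sutured manifold.

We normalize $t$ to vanish on $F_\pm$. Thus, in $Y$, we have $t\le0$ near $F_+$ and $t\ge0$ near $F_-$. We call $|t|$ the \emph{depth}. Near a component of $K$, write $\beta=y'\beta'$ with $y'$ a defining function. Since $d\beta\neq0$, the line field $\ker\beta'$ is transverse to $K$. Choosing $x\in\R/\Z$ constant along it gives coordinates with
\[
\alpha=dt+y\,dx\qquad\text{and}\qquad K=\{t=y=0\}.
\]
Here $\beta\circ j=dg$, where $g=y^2G(x,y)$ with $G>0$, and the function
\[
z=s-g+it
\]
is holomorphic. A \emph{graph} is a holomorphic curve that is a section of $z$ over a horizontal strip. We call $J$ \emph{standard} where $g=y^2/2$. There $w=y+ix$ is holomorphic as well.

The \emph{energy} of a curve is the integral of $d\alpha$. A curve of zero energy is \emph{trivial}, that is, $\R$-invariant. We use two consequences of positivity of intersections.
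\begin{itemize}
\item (Maximum Principle) Suppose that the level sets of $t$ are foliated by holomorphic curves, called \emph{leaves}, as they are near $F_\pm$. Then $t$ has no interior local extremum on a connected curve that is not contained in a leaf.
\item (Multiplicity One) If currents converge to an embedded curve of multiplicity one, then they converge smoothly as normal sections over it. To see this, intersect with a local family of transverse holomorphic disks.
\end{itemize}

\begin{remark}[Counts]\label{rmk:counts} We will meet open sets of somewhere injective curves of Fredholm index one that are compact modulo translation, but are not known to be regular. The \emph{count} of such a set is the number mod $2$ of nearby curves, modulo translation, after a small generic $\R$-invariant perturbation of the almost complex structure away from the boundary. By the usual cobordism argument, it is independent of the perturbation and constant in compact one-parameter families.
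\end{remark}

\subsection{Low Index Currents} In the notation of \cite{CEWYZ}, the ECH index and the Fredholm index are
\[
I=\tfrac12\mu_\tau+Q_\tau+\CZ^{ECH}_\tau\qquad\text{and}\qquad\ind=-\bar\chi+\mu_\tau+\CZ^{ind}_\tau .
\]
Here $\mu_\tau$ is the relative Maslov number, $Q_\tau$ is the relative self-intersection number, and $\bar\chi$ is the Euler characteristic minus half the number of boundary punctures. A chord of multiplicity one contributes its half-integer Robbin--Salamon index \cite{RS} to both Conley--Zehnder terms.

\begin{theorem}[{\cite[\S6, \S7.1--7.2]{CEWYZ}}]\label{thm:low} The index $I$ depends only on the relative homology class and is additive under breaking. Every $J$-holomorphic current has $I\ge0$, with equality only if it is trivial. Up to translation, there are finitely many currents with $I=1$ and ends of action less than $L$. Each has the form $\Sigma\sqcup\cT$, where $\cT$ consists of trivial cylinders with multiplicities and $\Sigma$ is an embedded curve. The curve $\Sigma$ consists of trivial strips and one regular component of Fredholm index one that satisfies the partition conditions.
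\end{theorem}

We also use the following facts from \cite[Lem.~1.7]{HT07} and \cite[\S3.9]{Hu14}. A branched cover of a trivial cylinder has $\ind\ge0$. If its index is zero, and its positive ends form the positive partition or its negative ends form the negative partition, then it is unbranched.

\subsection{Sutured ECH} Let $(M,\Gamma,\xi)$ be a sutured contact $3$-manifold and let $S_1,\dots,S_r\subset M$ be closed oriented surfaces. The \emph{degrees} of an orbit set are its intersection numbers with the $S_i$.

\begin{theorem}[{\cite{CGH}}]\label{thm:CGH} There is an isomorphism $ECH(M,\Gamma,\xi)\simeq SFH(-M,-\Gamma)$. The summand of degrees $(d_i)$ corresponds to the $\op{Spin}^c$ structures $\mathfrak s$ with $\langle c_1(\mathfrak s),S_i\rangle=\langle c_1(\xi),S_i\rangle+2d_i$.
\end{theorem}

The second sentence is a special case of the partial $\op{Spin}^c$ splitting in \cite{CGH}, which keeps track of homology classes in a closure of $M$.

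\begin{theorem}[{\cite[\S10.2]{CGH0}, \cite{KS}}]\label{thm:cont} Consider non-degenerate adapted contact forms on $M$ that agree near $\partial M$.
\begin{itemize}
\item[(a)] In each class of $H_1(M)$, sutured ECH depends only on the isotopy class of the contact structure relative to the boundary.
\item[(b)] In each degree, the groups $ECH^a(M,\alpha)$ and the maps between them induced by inclusion are independent of the almost complex structure.
\item[(c)] Given finitely many pairs $(\alpha_i,a_i)$ with $\ker\alpha_i=\xi$, there are degree preserving maps $ECH^{a_i}(M,\alpha_i)\to ECH^{a_j}(M,\alpha_j)$ whenever $\alpha_j/a_j\le\alpha_i/a_i$. They are compatible with composition, and are induced by inclusion when $\alpha_i=\alpha_j$.
\end{itemize}
\end{theorem}

Parts (b) and (c) are obtained in these references by embedding $M$ in a closed manifold in which all new orbits are long, and applying \cite[Thms.~1.3 and 1.9]{HT13}. Weak inequalities are allowed in (c) because $ECH^a=ECH^{a-\epsilon}$ for small $\epsilon>0$.

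\section{Currents With Approximate Boundary}\label{sec:approx}

In this section, we study curves that are arbitrary in a small neighborhood of $K$. We show that they are close to curves with boundary on $K$, provided that they stay in $Y$. Let $Y^*$ be the completion of $Y$, and let $U_\epsilon=\{|t|\le\epsilon,\ |y|\le\epsilon\}\subset Y^*$.

\subsection{Compactness}

\begin{definition}\label{def:approx} Let $\Theta_\pm$ be orbit-chord sets of action less than $L$. An \emph{approximating sequence} from $\Theta_+$ to $\Theta_-$ consists of numbers $\epsilon_n\to0$ and proper currents $\cD_n$ without boundary in $\R\times(Y^*\setminus U_{\epsilon_n})$, such that:
\begin{itemize}
\item[(a)] $\cD_n$ lies in $\R\times Y$. It is holomorphic for an adapted $J_n$, where $J_n\to J$ smoothly and $J_n=J$ on a fixed collar of $\partial Y$.
\item[(b)] The energies, and the areas in the slabs $[a,a+1]\times Y$, are uniformly bounded.
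\item[(c)] As $s\to\pm\infty$, the current $\cD_n$ is asymptotic to the closed orbits of $\Theta_\pm$ and to $r$ Reeb arcs. These arcs converge to the chords of $\Theta_\pm$ as $n\to\infty$.
\end{itemize}
\end{definition}

\begin{lemma}[Compactness]\label{lem:compact} Let $\cD_n$ be an approximating sequence.
\begin{itemize}
\item[(a)] For every small $\eta>0$ there is $\rho>0$ such that, for large $n$, the part of $\cD_n$ of depth at most $\rho$ lies in $\{|y|<\eta\}$. At depths between $\epsilon_n$ and $\rho$, it consists of one graph near each component of $K$.
\item[(b)] A subsequence converges to a broken $J$-holomorphic current from $\Theta_+$ to $\Theta_-$ with boundary on $\R\times K$.
\end{itemize}
\end{lemma}

\begin{proof} Apply Taubes' compactness theorem for currents (see \cite[\S9]{Hu02}). Every sequence of translates has a subsequence that converges to a $J$-holomorphic current $\cD\subset\R\times Y$, as currents and as point sets, on compact subsets of $\R\times(Y^*\setminus K)$.

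Suppose that $\cD$ meets $\R\times(F_\pm\setminus K)$. By the maximum principle, it contains a leaf over a component of $F_\pm\setminus K$. That component reaches the suture, so the leaf continues out of $Y$, which is impossible. Since this holds for every sequence of translates, the first claim of (a) follows. Near each component of $K$, the function $z$ is therefore proper on $\cD_n$ over the strip $\epsilon_n<|t|<\rho$. It has degree one by Definition \ref{def:approx}(c). This proves (a).

Each limit $\cD$ is thus a graph over $0<|t|<\rho$ near each component of $K$, and $y\to0$ as $t\to0$. A bounded holomorphic function whose cluster set along a boundary arc lies in a smooth curve extends smoothly to that arc \cite{Ch}. So $\cD$ is a finite energy current with boundary on $\R\times K$. Part (b) now follows as in the usual Gromov compactness for currents \cite[\S9]{Hu02}, \cite[\S4.2]{CEWYZ}. Each non-trivial limit carries a definite amount of energy, so there are finitely many of them, and between them $\cD_n$ stays near a trivial current.
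\end{proof}

We give $\cD_n$ a relative homology class, and hence indices, by cutting its graphs at a small depth and joining them to $\R\times K$ by straight segments. For large $n$ in the subsequence, this is the class of the broken limit.

\subsection{Curves Near A Model} A \emph{model} is either one of the curves $\Sigma$ in Theorem \ref{thm:low}, or the union of the trivial strips over an orbit-chord set of action less than $L$. There are finitely many models up to translation. Fix coordinate annuli $\{|y|\le\rho_0\}$. Then fix $\rho>0$ so that, at depth at most $2\rho$, each model consists of graphs with $|y|<\rho_0/2$.

\begin{definition} Let $u$ be a curve in $\R\times Y$, possibly cut off at a small depth. It is \emph{$\delta$-close} to a model $\Sigma$ if, after a translation,
\begin{itemize}
\item its part outside the collars of depth $\rho$ is the exponential of a normal section of $\Sigma$ of $C^1$-norm less than $\delta$, and
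\item the rest consists of $2r$ graphs, whose $y$-coordinates differ from those of $\Sigma$ by less than $\delta$.
\end{itemize}
\end{definition}

We fix $\delta$ small compared with the finitely many models. In particular, no curve is $\delta$-close to two of them, and $\delta$-close curves have $|y|<\rho_0$ at depth at most $\rho$.

\begin{lemma}[Closeness]\label{lem:close} Let $\cD_n$ be a convergent approximating sequence, cut off at depth $\epsilon_n$. The following hold for large $n$.
\begin{itemize}
\item[(a)] $I(\cD_n)\ge0$. If equality holds, then $\Theta_+=\Theta_-$, and $\cD_n$ is the union of trivial cylinders and a curve that is $o(1)$-close to the trivial model.
\item[(b)] Suppose that $I(\cD_n)=1$ and $\cD_n=u_n\cup\cT_n$, where $\cT_n$ consists of trivial cylinders. Suppose that $u_n$ has Fredholm index one, satisfies the partition conditions, and has no component covering a trivial cylinder. Then the limit is an index one current $\Sigma\sqcup\cT_n$, and $u_n$ is $o(1)$-close to $\Sigma$.
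\end{itemize}
\end{lemma}

\begin{proof} The inequality follows from Theorem \ref{thm:low}. If equality holds, every limit of translates is trivial, so $\cD_n$ lies uniformly near $\R\times\Theta_+$. The components near closed orbits have zero energy, and the limit has multiplicity one along the chords. This proves (a).

In (b) the limit has a single level $\Sigma\sqcup\cT$. Fix a large $a$. For large $n$, the curve $u_n$ contains a small normal section over $\Sigma\cap\{|s|\le a\}$, which extends over the ends of $\Sigma$ at chords. The rest of $u_n$ lies near cylinders over closed orbits. Projecting along transverse holomorphic disks makes it a topological branched cover of parts of these cylinders. Divide it near $s=\pm a$ into upper, middle and lower pieces. The middle pieces lie near $\cT$.

The Fredholm index is additive, and $\ind(u_n)=\ind(\Sigma)$. So the indices of the branched covers sum to zero, and each is zero. By the partition conditions, the upper and lower pieces are unbranched. A middle piece would therefore extend to a whole component of $u_n$ near a trivial cylinder. Such a component has zero energy, and is excluded. So there are no middle pieces, $\cT=\cT_n$, and the normal section extends over all of $\Sigma$. It is arbitrarily small when $a$ and then $n$ are large.
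\end{proof}

\subsection{Normalizing The Complex Structure}

\begin{lemma}[Stability]\label{lem:stable} Let $\epsilon$ be small, and let $(J_\nu,K_\nu)$ be a path starting at $(J,K)$ with the following properties.
\begin{itemize}
\item $K_\nu$ is $K$ pushed along the Reeb flow to a depth at most $\epsilon$.
\item The level sets of $t$ near $F_\pm$ are foliated by $J_\nu$-holomorphic curves.
\item Outside $U_\epsilon$, the adapted structure $J_\nu$ is a $C^\infty$-small perturbation of $J$ supported away from the collars.
\end{itemize}
Then for each non-trivial model $\Sigma$, the $J_\nu$-holomorphic curves with boundary on $\R\times K_\nu$ that are $\delta$-close to $\Sigma$ have count one.
\end{lemma}

\begin{proof} As $\epsilon$ and the perturbation tend to zero, any sequence of such curves is an approximating sequence. By Lemma \ref{lem:close}(b), we may assume that they are all $\delta/2$-close to $\Sigma$. Now fix the path and apply SFT compactness \cite{Ab}. Exactness excludes bubbles, and one level of any limit is close to $\Sigma$ and so carries all the energy. In the collars, the limit is again a union of sections over the space of leaves, by the maximum principle and the degree argument of Lemma \ref{lem:compact}. The same argument applies to nearby solutions. So Remark \ref{rmk:counts} applies to this family. At $\nu=0$ the only such curve is $\Sigma$.
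\end{proof}

\begin{corollary}\label{cor:standard} There is a regular, tailored almost complex structure that is standard near $K$ and gives the same differential as $J$ on $ECC^L(Y;K)$.
\end{corollary}

\begin{proof} Choose a cutoff $\chi(t,y)$ supported in $U_\epsilon$, equal to one near $K$ and independent of $t$ near $t=0$. A logarithmic cutoff makes $|y\chi_y|$ as small as we like. Then
\[
g_\nu=y^2\big(G+\nu\chi\cdot(\tfrac12-G)\big)\qquad\text{satisfies}\qquad y^{-1}\partial_yg_\nu>0\quad\text{for }0\le\nu\le1.
\]
On each level set of $t$, define a complex structure by $dx\circ j_\nu=y^{-1}dg_\nu$, and lift it to $J_\nu$. The fibers of $s-g_\nu+it$ are $J_\nu$-holomorphic, and $J_1$ is tailored and standard near $K$. Perturb the path in the interior so that $J_1$ is regular. For small $\epsilon$, Lemma \ref{lem:close}(b) shows that every index one $J_1$-holomorphic current below action $L$ is close to an index one current $\Sigma\sqcup\cT$ for $J$. By Lemma \ref{lem:stable}, an odd number of them is close to each $\Sigma\sqcup\cT$.
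\end{proof}

Until Section \ref{sec:proofs} we replace $J$ by this structure. We choose $\rho_0,\rho,\delta$ again, so that $J$ is standard on $\{|t|\le2\rho,\ |y|\le\rho_0\}$.

\section{The Contact Handle}\label{sec:handle}

In this section, we construct the sutured contact manifolds $(M_c,\alpha_c)$ and describe their Reeb orbits. The construction does not depend on $J$ or $L$.

\subsection{The Manifold} Cut $F_\pm$ along $K_\pm$ and collapse each new boundary circle to a point, with polar coordinates $(\sqrt{|y|},2\pi x)$. This gives surfaces $F'_\pm$, on which $\beta$ is again a Liouville form. For small $c>0$, we form $M_c$ from
\[
F'_-\times[-1,0],\qquad Y\qquad\text{and}\qquad F'_+\times[0,1]
\]
by the following identifications along $t=0$. They preserve $x$ and $y$.
\begin{itemize}
\item Outside the regions $\{|y|<c\}$, glue $F_\pm$ to $F'_\pm\times0$.
\item Glue the annulus $\{|y|\le c\}$ around $K^+_i$ to the one around $K^-_i$.
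\item Glue the two disks $\{|y|\le c\}$ in $F'_+\times0$ that come from $K_i^+$ to the two disks in $F'_-\times0$ that come from $K_i^-$.
\end{itemize}
Four half-spaces meet along each of the circles $h^\pm_i=\{t=0,\ y=\pm c\}$. There we use the smooth coordinates $(x,\zeta)$, where
\[
\zeta^2=t+i(y\mp c).
\]
The glued annulus and disks form a sphere $S_i\supset h_i^+\cup h_i^-$. We orient it by $dy\wedge dx$ on the annulus, and call its neighborhood the $i$th \emph{handle}. Cutting along $S_i$ and filling in two balls attaches $2$-handles to $Y$ along $K_i^+$ and $K_i^-$. Hence
\begin{equation}\label{eq:topology}
M_c\simeq Y_K\,\#\,r(S^1\times S^2).
\end{equation}

Let $N_c$ be the result of the same construction for $F_\pm=\R_y\times(\R/\Z)_x$, with $Y$ replaced by $F_+\times(-\infty,0]\sqcup F_-\times[0,\infty)$ and with half-infinite intervals in the other two pieces. This is a complete local model for each handle. The map $\kappa_c(t,x,y)=(ct,x,cy)$ identifies $N_1$ with $N_c$.

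\subsection{The Contact Form} The form $dt+y\,dx$ on $N_1$ is smooth, and is contact except along $h^\pm$. We correct it with the following $x$-invariant data.
\begin{itemize}
\item A function $\psi(t,y)\ge0$, used on all pieces. It is supported in $\{|t|<\frac12,\ |y|<3\}$ and equals one on $\{|t|\le\frac14,\ |y|\le2\}$. It satisfies $y\psi_y\le0$, and $\psi_y=0$ for $|y|\le2$.
\item A $1$-form $\gamma_0$ equal to $\pm(\zeta_1d\zeta_2-\zeta_2d\zeta_1)$ near $h^\pm$, cut off by a function of $|\zeta|$ inside $\{\psi=1,\ y\ne0\}$. Here $\zeta=\zeta_1+i\zeta_2$.
\item The $1$-form $\gamma_1=-\chi_1(t)\chi_2(y)y^2dt$ on $F_+\times(-\infty,0]$. Here $\chi_1$ has integral one and support in $(-\frac14,0)$. The function $\chi_2$ has support in $(-2,2)$ and equals one on $[-1,1]$.
\end{itemize}
For constants $B,\varepsilon>0$, we set
\[
\alpha_1=(1+\psi)\,dt+y\,dx+\varepsilon\gamma\qquad\text{where}\qquad\gamma=\gamma_0+B\gamma_1 .
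\]

\begin{lemma}[Reeb Flow]\label{lem:flow} For large $B$ and then small $\varepsilon$, the form $\alpha_1$ is contact, and its Reeb field $R$ has the following properties.
\begin{itemize}
\item[(a)] $R$ preserves $y$, and $0\le dt(R)\le1$. The function $dt(R)$ vanishes only on $h^\pm$.
\item[(b)] The circles $h^\pm$ are hyperbolic orbits of action one, with $\int_{h^\pm}dx=\pm1$. They have $\CZ=0$ in an $x$-invariant trivialization.
\item[(c)] A flow line starting on $F_+\times\{-1\}$ reaches $F_-\times\{1\}$ exactly when $|y|<1$. In that case $x$ increases by $\theta(y)$, and the length is $|\theta(y)|+O(1)$. Here $\theta:(-1,1)\to\R$ is a diffeomorphism with $\inf\theta'>0$.
\end{itemize}
\end{lemma}

\begin{proof} Away from $h^\pm$, write $d\gamma=\varrho\,dt\wedge dy$. A direct calculation gives
\[
\alpha_1\wedge d\alpha_1=m\,dt\wedge dy\wedge dx,\qquad R=m^{-1}\big(\partial_t+(\varepsilon\varrho-\psi_y)\partial_x\big),
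\]
where $m=1+\psi-y\psi_y+\varepsilon(\gamma(\partial_t)+y\varrho)$. Near $h^\pm$, the function $\gamma(\partial_t)$ is bounded, and
\[
dt\wedge dy=4|\zeta|^2d\zeta_1\wedge d\zeta_2,\qquad\varrho=\pm\tfrac12|\zeta|^{-2}.
\]
So $\gamma(\partial_t)+y\varrho$ is bounded below, and it is supported where $\psi=1$. Thus $m\ge1$ for small $\varepsilon$. Also $m\,dt\wedge dy$ extends to an area form at $\zeta=0$. This proves that $\alpha_1$ is contact, and gives (a).

Near $h^\pm$, the projection of $R$ to the $\zeta$-plane is the Hamiltonian field of $y=\pm1+2\zeta_1\zeta_2$ for this area form. This is a saddle, which gives (b).

In (c) we have $\theta(y)=\varepsilon\int\varrho\,dt$. Near $y=\pm1$, the form $\gamma_0$ contributes $\mp\varepsilon\log(1\mp y)$ plus a smooth function. The derivative of its contribution is therefore bounded below. The form $B\gamma_1$ contributes $2\varepsilon By$, so $\inf\theta'>0$ for large $B$. Finally, the length is $\int m\,dt=y\theta+O(1)=|\theta|+O(1)$.
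\end{proof}

Define $\alpha_c=c\,(\kappa_c)_*\alpha_1$ on $N_c$. It equals $dt+y\,dx$ outside $\{|t|\le c/2,\ |y|\le3c\}$. So it patches with $\alpha$ and $dt+\beta$ to give an adapted contact form $\alpha_c$ on $M_c$.

\begin{lemma}[Monotonicity]\label{lem:monotone} The manifolds $M_c$ can be identified with one manifold $M$, by diffeomorphisms supported in the handles, so that the forms $\alpha_c$ have the same kernel and
\[
(c'/c)\,\alpha_c\le\alpha_{c'}\le\alpha_c\qquad\text{for }c'<c.
\]
\end{lemma}

\begin{proof} Let $E$ be the contact vector field on $N_1$ with $\alpha_1(E)=t$. Then $\mathcal L_E\alpha_1=dt(R)\,\alpha_1$. Outside the box $\{|t|\le1,\ |y|\le3\}$ we have $E=t\partial_t+y\partial_y$, and the complement of the box is forward invariant. Let $\varphi$ be the flow of $E$ for time $\log(c/c')$. By Lemma \ref{lem:flow}(a), $\varphi^*\alpha_1=f\alpha_1$ with $1\le f\le c/c'$. The map $\kappa_{c'}\varphi\kappa_c^{-1}:N_c\to N_{c'}$ is the identity outside the scaled box, and pulls $\alpha_{c'}$ back to $(c'/c)(f\circ\kappa_c^{-1})\,\alpha_c$. These maps are compatible with composition.
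\end{proof}

An orbit set has \emph{degree one} if its intersection number with every $S_i$ is one. Equivalently, it crosses each handle exactly once.

\begin{lemma}\label{lem:dimension} The group $ECH(M)$ is supported in degree one, and has dimension $2^r\dim SFH(-Y_K,-\Gamma)$.
\end{lemma}

\begin{proof} By \eqref{eq:topology} and \cite[Prop.~9.15]{Ju}, $SFH(-M,-\Gamma)$ is the tensor product of $SFH(-Y_K,-\Gamma)$ with $r$ copies of $\widehat{HF}(S^1\times S^2)$. It has the stated dimension, and is supported where $\langle c_1(\mathfrak s),S_i\rangle=0$. Rotation in $x$ has two fixed points on $S_i$. At both of them, $\xi$ is $TS_i$ with the opposite orientation. Hence $\langle c_1(\xi),S_i\rangle=-2$, and the lemma follows from Theorem \ref{thm:CGH}.
\end{proof}

\subsection{Seams And Orbits} Let $Y_c\subset Y$ be the complement of the open collars of depth $c$. The hypersurfaces of depth $c$ near $K_i^+$ and $K_i^-$ are the two \emph{seams} of the $i$th handle. On a seam, we write $(x,y)$ for coordinates seen from $Y_c$ and $(\hat x,\hat y)$ for coordinates seen from the handle. For $\lambda\in[0,1]$ and a real lift of $x$, the \emph{seam condition} is
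\begin{equation}\label{eq:seam}
y=\lambda\hat y\qquad\text{and}\qquad\hat x=\lambda x .
\end{equation}
It satisfies $y\,dx=\hat y\,d\hat x$. At $\lambda=1$ it is the gluing that defines $M_c$. At $\lambda=0$ it is the pair of Legendrian boundary conditions $y=0$ and $\hat x=0$.

Choose real lifts of $x$ at the ends of all chords of $K$. By non-degeneracy, a Reeb arc near a chord is determined by the $y$-coordinates of its two ends. Let $\Theta$ be an orbit-chord set of action less than $L$. For small $y\in\R^r$, take the arcs near its chords whose ends near $K_i^+$ and $K_i^-$ have height $y_i$. Let $\Delta_i(y)$ be the lifted $x$-coordinate of the end near $K_i^-$, minus that of the end near $K_i^+$. The smooth function $\Delta$ does not depend on $c$.

A \emph{$\lambda$-orbit over $\Theta$} consists of Reeb arcs in $Y_c$ near the chords of $\Theta$, real lifts $x_i^\pm$ at their ends, and one Reeb arc across each handle, satisfying \eqref{eq:seam}. Let $\hat y_i$ be the height of the $i$th handle arc. There are \emph{labels} $k,e\in\Z^r$ such that $x_i^--x_i^+=\Delta_i(\lambda\hat y)+k_i$ and
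\begin{equation}\label{eq:orbit}
\hat y_i=c\,\theta^{-1}\big(\lambda(\Delta_i(\lambda\hat y)+k_i)+e_i\big).
\end{equation}
Adding the same integer to $x_i^+$ and $x_i^-$ only rotates the handle arc, and we ignore this ambiguity.

\begin{lemma}[Orbits]\label{lem:orbits} For small $c$, there is a unique $\lambda$-orbit over $\Theta$ for each $\lambda,k,e$. It is non-degenerate and depends smoothly on $\lambda$. Every degree one orbit set of $\alpha_c$ of action less than $L$ can be written uniquely as a monomial
\[
T^k\,h\,\Theta,\qquad\text{with action}\qquad\cA(\Theta)+\cA(h)+c|k|+O(c).
\]
Here $T^k\Theta$ consists of the closed orbits of $\Theta$ and the $1$-orbit with labels $(k,0)$. The factor $h$ is a monomial in the $h_i^\pm$, and $|k|=\sum|k_i|$. The error is uniform in $k$.
\end{lemma}

\begin{proof} The derivative of $\theta^{-1}$ is bounded. So the right side of \eqref{eq:orbit} is a contraction of $[-c,c]^r$ with derivative $O(c)$, uniformly in $\lambda,k,e$. This gives existence, uniqueness and non-degeneracy. An orbit set of degree one and action less than $L$ meets $Y_c$ in closed orbits and $r$ arcs whose ends have $|y|<c$. For small $c$, these arcs are near chords by compactness. The action formula follows from Lemma \ref{lem:flow}(c).
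\end{proof}

The $1$-orbit with labels $(k,e)$ gives the orbit set $T^{k+e}\Theta$. Orbits that cross a handle have multiplicity one. So $T^kh\Theta$ is an ECH generator exactly when $\Theta$ is one and $h$ is square-free.

\section{Holomorphic Curves Through The Handles}\label{sec:curves}

In this section, we choose an almost complex structure on $\R\times M_c$ and classify its index one currents in degree one.

\subsection{The Foliation} On $N_c$, let $X=\partial_x-yR$ be the projection of $\partial_x$ to $\xi$. Away from $h^\pm$ and the collapsed points, there is a unique smooth section $V=\partial_y+b\,\partial_x$ of $\xi$, and $d\alpha_c(V,X)=1$. We define $J_c$ on $\xi$ by
\[
J_c(fV)=X
\]
for a positive function $f$ that is independent of $x$. Take $f=|y|/m$ near $h^\pm$, and $f=4\pi|y|$ near the collapsed points. There $J_c$ lifts a conformal structure on a transverse disk, so it extends smoothly. Take $f=1$ for $|y|\ge3c$, and also at depth at least $c/2$ in $Y$. Take $f$ independent of $t$ for $|t|\ge c$. We fix this choice for each $c$, independently of $Y$ and $L$. It extends by $J$ and the lift of $j$ to a tailored structure $J_c$ for $M_c$.

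We have $J_c\partial_x=-fV-y\partial_s$. So the level sets of $t$ are foliated, away from $h^\pm$, by the holomorphic leaves $ds=y\,dy/f$. On $\{t=0\}$, the function $f$ vanishes to first order in $y$ at $h^\pm$. Up to translation, the leaves there are:
\begin{itemize}
\item two planes $P^\pm$ over the disks in $S_i$, each with a positive end at $h^\pm$;
\item a cylinder $Z$ over the annulus in $S_i$, with positive ends at $h^+$ and $h^-$;
\item leaves over the \emph{slits} $\{t=0,\ |y|>c\}$, with negative ends at $h^\pm$.
\end{itemize}
Only $P^\pm$ and $Z$ have bounded projection to $N_c$, or to the completion of $M_c$. The planes have index one and are regular by automatic transversality \cite{We}.

Let $\Omega\subset N_c$ be the part of $Y$ between the seams, with the closed slits removed. It has global coordinates $(t,x,y)$. The fibers of
\[
z=s-\int_0^y\frac{y\,dy}{f}+it:\ \R\times\Omega\to\R\times[-c,c]
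\]
are leaves. This extends the earlier function $z$.

\begin{lemma}[Confinement]\label{lem:confine} Let $C$ be an irreducible finite energy curve with bounded projection. Suppose that it lies in the symplectization of the completion of $M_c$, or lies in $\R\times N_c$ and has boundary on the seams. Then either $C$ is a translate of $\R\times h^\pm$, $P^\pm$ or $Z$, or it avoids the closed sets $F'_\pm\times\{\pm t\ge0\}$.
\end{lemma}

\begin{proof} Curves do not cross the vertical boundary, by \cite[Lem.~5.5]{CGHH}. If $C$ entered $F'_+\times\{t>0\}$, then $t$ would have a positive maximum there, since that set contains no closed orbit. Then $C$ would be an unbounded leaf. The same applies to $F'_-\times\{t<0\}$. Now suppose that $C$ is not a leaf or $\R\times h^\pm$. If it met $F'_\pm\times0$, it would enter one of these open sets, by positivity of intersections with a leaf or with $\R\times h^\pm$.
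\end{proof}

By the maximum principle, all other curves in $\R\times M_c$ pass through the complement of the collars in $Y$. We perturb $J_c$ there, by an amount that tends to zero with $c$, so that every simple curve other than the cylinders $Z$ is regular.

\begin{definition} A \emph{handle strip} is a proper, finite energy current $v\subset\R\times\Omega$ with $y$ bounded, with boundary on the seams, and with no component equal to a translate of $Z$. We require that, as $s\to\pm\infty$, it is asymptotic to one Reeb arc across the handle and to multiples of $h^\pm$.
\end{definition}

\begin{lemma}[Handle Strips]\label{lem:strip} A handle strip is an embedded strip with finitely many punctures, and is a graph over $\{t\neq0\}$. Every puncture is a positive end at $h^+$ or $h^-$.
\end{lemma}

\begin{proof} By positivity of intersections, $z|_v$ is open and has positive local degree. Over each half of $\{t\ne0\}$ it is proper, and has degree one by the asymptotics. So $v$ is a graph there. By openness, $z|_v$ is injective everywhere. Hence $v$ is an embedded planar surface. Its two halves are joined along the asymptotic arcs, so it is a punctured strip.

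Consider an end at a cover of $h^\pm$. Its leading term is an eigenfunction of the asymptotic operator \cite{HWZ}. In the $\zeta$-plane, $\Omega$ is a half-plane bounded by two slits. So this eigenfunction has winding number zero. The operator has constant coefficients, and there are two such eigenfunctions up to scale, both constant. The leaves above identify them: the one for positive ends is tangent to $Z$, and the one for negative ends is tangent to the slits. A negative end would therefore eventually lie in $\{t<0\}$ or in $\{t>0\}$. But these parts of $v$ are simply connected, while $dx$ has non-zero integral around the end.
\end{proof}

\subsection{The Index} Call a current $\cC$ in $\R\times M_c$ \emph{relevant} if its positive orbit set has degree one, has action less than $L$, and contains each $h_i^\pm$ at most once. Its \emph{outer part} $\cC_Y$ is its part in $\R\times Y_c$.

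By Lemma \ref{lem:confine} and Stokes' theorem, relevant currents with $c\to0$ restrict to approximating sequences, with $\epsilon=3c$. So for small $c$, Lemma \ref{lem:compact}(a) places the rest of $\cC$ in the local models. In each handle it consists of a handle strip and possibly some of the curves $\R\times h^\pm$, $P^\pm$ and $Z$. By Lemma \ref{lem:strip}, every $h_i^\pm$ at the negative end of $\cC$ comes from a trivial cylinder. Let $p(\cC)$ be the number of orbits $h_i^\pm$ that occur only at the positive end.

\begin{lemma}[Index]\label{lem:index} For small $c$, every relevant current satisfies
\[
I(\cC)=I(\cC_Y)+p(\cC).
\]
If $\cC$ is a curve with $p(\cC)=0$, then also $\ind(\cC)=\ind(\cC_Y)$.
\end{lemma}

\begin{proof} Trivialize $\xi$ invariantly along $h^\pm$, and by $X$ along the handle arcs. Along each chord, choose a trivialization that is given by $\partial_x$ at both ends.

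{\bf Conley--Zehnder terms.} The orbits $h^\pm$ contribute zero. For a $\lambda$-orbit, take the product of the graphs of the linearized flows along its $2r$ arcs. Consider the Robbin--Salamon index of this path relative to the Lagrangian subspace \eqref{eq:seam}. At $\lambda=1$ it is the total index of the closed orbits through the handles. At $\lambda=0$ it is the total index of the chords and the handle arcs.

This index does not depend on $\lambda$. Indeed, the final point of the path is always transverse to \eqref{eq:seam}, by Lemma \ref{lem:orbits}. The initial point is a product of diagonals. It contributes nothing as $\lambda$ varies, because it and the subspaces \eqref{eq:seam} are invariant under the anti-symplectic involution that negates $y$ and $\hat y$. Each handle arc has index $\frac12$, since its linearized flow is a path of shears ending at a positive one. The constant $r/2$ cancels between the two ends, so $\cC$ and $\cC_Y$ have the same Conley--Zehnder terms.

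{\bf Chern and intersection terms.} The section $X$ has no zeros on $\Omega$, and has winding number zero along loops in $\Omega$ near $h^\pm$. So a handle strip contributes nothing to the relative Chern number $c_\tau(\cC)$, and the outer part contributes $\frac12\mu_\tau(\cC_Y)$.

To compute $Q_\tau$, push off along $\partial_x$ near the seams and the handle arcs. A handle strip with $p$ punctures is embedded and its ends are simple. So it contributes the relative Euler number of its normal bundle. Since its relative Chern number is zero and its tangent bundle has relative Euler number $-p$, this contribution is $p$.

The curves $\R\times h^\pm$ and $P^\pm$ are disjoint from the other components and share no orbit with them. They contribute $0$ and $1$ to $I$. A cylinder $Z$ has $I(Z)=0$. If it is present, the handle strip has no punctures and meets it once, so it contributes $2$. This proves the first formula. If $p(\cC)=0$, then $\chi(\cC)=\chi(\cC_Y)-r=\bar\chi(\cC_Y)$, which gives the second.
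\end{proof}

\begin{proposition}[Classification]\label{prop:classify} For small $c$, every non-trivial relevant current has $I\ge1$. Those with $I=1$ are regular, and are exactly the currents of the following types, together with any trivial cylinders over the remaining $h_i^\pm$.
\begin{itemize}
\item[(0)] A plane $P_i^\pm$ and a trivial current.
\item[(I)] The handle strips have no punctures, and $\cC_Y=u\cup\cT$. Here $\Sigma\sqcup\cT$ is an index one current as in Theorem \ref{thm:low}, and $u$ is $\delta$-close to $\Sigma$.
\item[(II)] The handle strips have exactly one puncture in total. The outer part consists of trivial cylinders and a curve that is $\delta$-close to a trivial model.
\end{itemize}
\end{proposition}

\begin{proof} We apply Lemma \ref{lem:close} to arbitrary sequences with $c\to0$. For small $c$ it gives $I(\cC_Y)\ge0$, so both terms in Lemma \ref{lem:index} are non-negative.

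Suppose that $I(\cC_Y)=0$, so that Lemma \ref{lem:close}(a) describes the outer part. If the handle strips have no punctures, Stokes' theorem for $dx$ shows that $k$ is the same at both ends. The outer part and the strips then have zero energy. This proves the inequality, and gives types (0) and (II) when $p(\cC)=1$.

The remaining case is $I(\cC_Y)=1$ and $p(\cC)=0$. No current with $I=1$ contains $Z$, so all its components are regular. By \cite[Prop.~3.7]{Hu14}, it consists of trivial cylinders and an embedded index one curve satisfying the partition conditions. Lemmas \ref{lem:index} and \ref{lem:close}(b) then give type (I). Conversely, all three types have $I=1$ by Lemma \ref{lem:index}.
\end{proof}

\begin{remark}[Genericity]\label{rmk:generic} The pair $(\alpha_c,J_c)$ is not generic, because of $Z$. However, Proposition \ref{prop:classify} shows that a relevant current of index one cannot break. The compactness argument of \cite[\S5.3]{Hu14} and the implicit function theorem therefore apply to small perturbations of the pair. So the currents above compute the degree one ECH differential below action $L$ for every sufficiently close generic pair.
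\end{remark}

\section{Opening The Seams}\label{sec:seams}

In this section, we count the currents of types (I) and (II) by moving $\lambda$ from $1$ to $0$.

\subsection{Curves With Seams} Let $\Sigma$ be a model from $\Theta_+$ to $\Theta_-$. Continue the chosen lifts of $x$ from the positive end along the boundary of $\Sigma$. At the negative end we get $x_i^--x_i^+=\Delta_i(0)+\omega_i$, where $\Delta$ belongs to $\Theta_-$. This defines the \emph{winding vector} $\omega=\omega(\Sigma)\in\Z^r$.

Fix $k$ such that $T^k\Theta_+$ has action less than $L$. For type (I), the model $\Sigma$ is non-trivial and we set $e=0$. For type (II), $\Sigma$ is trivial, we fix one orbit $h_i^\pm$, and $e$ is $\pm$ the $i$th basis vector.

\begin{definition} A \emph{$\lambda$-curve} is a tuple $(u,v_1,\dots,v_r)$ with the following properties.
\begin{itemize}
\item[(a)] $u$ is a $J_c$-holomorphic curve in $\R\times Y_c$, with boundary on the seams, that is $\delta$-close to $\Sigma$.
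\item[(b)] The $v_i$ are handle strips in copies of $N_c$. They have no punctures, except for one simple puncture at the chosen orbit in type (II).
\item[(c)] Condition \eqref{eq:seam} holds at points of the seams with the same value of $z$, for continuous lifts of $x$.
\item[(d)] The tuple is asymptotic to the $\lambda$-orbit over $\Theta_+$ with labels $(k,0)$, and to the $\lambda$-orbit over $\Theta_-$ with labels $(k+\omega,e)$.
\end{itemize}
\end{definition}

The labels at the negative end are forced by the other conditions, by Stokes' theorem for $dx$. At $\lambda=1$ the graphs on the two sides of a seam fit together holomorphically. So the $1$-curves are the curves of types (I) and (II); Lemma \ref{lem:barrier} below keeps them inside the actual handles.

Near a seam, translate $z$ so that the seam is the real axis, and write the two graphs as $w(z)$ and $\hat w(z)$. Then $(\overline{w(\bar z)},\hat w(z))$ is a holomorphic map to $\C^2$ with boundary on the Lagrangian plane
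\[
\R\cdot(\lambda,1)\oplus i\R\cdot(-1,\lambda).
\]
This plane depends smoothly on $\lambda\in[0,1]$, and the asymptotic conditions are non-degenerate by Lemma \ref{lem:orbits}. Thus $\lambda$-curves solve a smooth family of Cauchy--Riemann problems with totally real boundary conditions. These are Fredholm, and have index one because they do at $\lambda=1$.

For $\lambda>0$, unique continuation holds across the seams, for the curves and for the cokernel of the linearization. So the usual transversality argument applies to each non-trivial connected configuration. Trivial configurations are regular, since their operators are translation invariant with non-degenerate asymptotics. By Lemmas \ref{lem:confine} and \ref{lem:strip}, a solution near a $\lambda$-curve is again a $\lambda$-curve. To apply Remark \ref{rmk:counts}, it remains to prove compactness.

\subsection{Compactness}

\begin{lemma}[Barrier]\label{lem:barrier} There is a constant $C$, independent of $c,\lambda,k$, such that every $\lambda$-curve has $|\hat y|\le Cc$ on the $v_i$, and hence $|y|\le Cc$ on the seams.
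\end{lemma}

\begin{proof} We prove the upper bound on the side $t<0$. The other three cases are symmetric. Differentiating $\hat x=\lambda x$ along the seam and using the Cauchy--Riemann equations gives $\hat y_t=\lambda y_t$. Put $a=\rho_0/(\rho-c)$, and define functions on the two graphs by
\begin{align*}
\hat\phi&=\hat y-3c+\lambda at&&\text{for }-c\le t<0,\\
\phi&=y-\lambda(3+\lambda a)c+a(t+c)&&\text{for }-\rho\le t\le-c.
\end{align*}
On the seam, $\phi=\lambda\hat\phi$ and $\hat\phi_t=\lambda\phi_t$. The function $\phi$ is harmonic. So is $\hat\phi$ where it is positive, since $J_c$ is standard for $\hat y>3c$. We have $\phi<0$ at $t=-\rho$. Also $\hat\phi$ is negative near $t=0$ and near a puncture, because $v_i\subset\R\times\Omega$. Both functions are negative along the asymptotic arcs.

Let $\lambda>0$. If the continuous function formed from $\phi$ and $\lambda\hat\phi$ were somewhere positive, it would have a positive maximum on the seam. There Hopf's lemma gives $\phi_t>0$ and $\hat\phi_t<0$, contradicting $\hat\phi_t=\lambda\phi_t$. If $\lambda=0$, then $\hat\phi_t=0$ on the seam, and Hopf's lemma applies to $\hat\phi$ alone. In both cases $\hat y\le(3+a)c$.
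\end{proof}

\begin{lemma}[No Breaking]\label{lem:nobreak} For small $c$, the space of $\lambda$-curves with $\lambda\in[0,1]$ is compact modulo translation.
\end{lemma}

\begin{proof} {\bf Energy.} On the seams, $dt=0$ and $y\,dx=\hat y\,d\hat x$. So the boundary terms in Stokes' theorem cancel, and the total energy is the difference of the actions at the two ends. It is at most $L+1$ for small $c$.

{\bf The outer part.} Consider any sequence of $\lambda$-curves with $c\to0$, allowing $\lambda$ and $k$ to vary. By Lemma \ref{lem:barrier}, the boundary of $u$ lies in $U_{Cc}$. Its local area is bounded, by closeness outside the collars and by the energy of the graphs inside them. So the curves $u$ form an approximating sequence. By Lemma \ref{lem:close}, for small $c$ every $u$ is $\delta/2$-close to $\Sigma$. We now fix such a $c$.

{\bf Local bounds.} Reflect the outer graph across a seam. Then $y-\lambda\hat y$ and $\lambda y+\hat y$ are bounded harmonic functions, with vanishing Dirichlet and Neumann data respectively. By reflection, all derivatives of both graphs are bounded near the seams, uniformly in $\lambda$.

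Next apply Stokes' theorem to $\chi(s)\alpha_c$, where $\chi:\R\to[0,1]$ is increasing. At matching points of a seam, the two values of $s$ differ by a bounded amount, and $y\,dx$ is bounded. So the seam terms are bounded independently of $\chi$. This bounds the area of each $v_i$ in every unit slab.

{\bf Limits.} Every sequence of translates of $\lambda$-curves now has a convergent subsequence. The $v_i$ converge as currents in $\R\times\overline\Omega$, and the convergence is smooth on $u$ and near the seams. A limit of zero energy is the trivial current over a $\lambda$-orbit and some closed orbits. Such configurations have finitely many actions below any bound. So, as in Lemma \ref{lem:compact}, a subsequence converges to a broken configuration with finitely many non-trivial levels.

Lemmas \ref{lem:confine} and \ref{lem:strip} apply to each level. Hence the multiplicity of each $h_i^\pm$ cannot increase from one level to the next one below, and their total is at most one. This excludes $Z$, and the planes $P^\pm$ do not lie in $\R\times\overline\Omega$.

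One level contains the non-trivial part of $\Sigma$ in type (I), or the puncture in type (II). In any other level, the outer part is near a trivial current and the handle strips have no punctures. Such a level has the same orbits and labels at both ends, so it has zero energy by Lemma \ref{lem:orbits}. Thus there is only one level. Its handle strips are embedded and have multiplicity one, so the convergence is smooth, and it is uniform on the ends. The limit is a $\lambda$-curve.
\end{proof}

\subsection{The Differential} At $\lambda=0$, a handle strip has boundary on $\{\hat x=0\}$, and its positive end is the chord with $\theta=0$. Let $n_\pm(c)\in\Z/2$ be the count of such strips with one simple puncture at $h^\pm$. Their negative end is the chord with $\theta=\pm1$. The count is defined by Lemma \ref{lem:nobreak}. It involves only $(N_c,\alpha_c,J_c)$, so it \emph{does not depend on $Y$, $L$ or $k$}.

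\begin{proposition}[Differential]\label{prop:differential} For small $c$, the differential on the degree one generators $T^kh\Theta$ of action less than $L$ is $\partial_0+\partial_1$, where
\[
\partial_0=\sum_{i,\pm}\big(1+n_\pm(c)\,T_i^{\pm1}\big)\frac{\partial}{\partial h_i^\pm}\qquad\text{and}\qquad
\partial_1(T^kh\Theta_+)=\sum_{\Theta_-}\ \sum_{\Sigma\sqcup\cT}T^{k+\omega(\Sigma)}h\Theta_- .
\]
The inner sum is over the index one Legendrian currents from $\Theta_+$ to $\Theta_-$, modulo translation.
\end{proposition}

\begin{proof} We count the currents in Proposition \ref{prop:classify}. Type (0) gives the terms $\partial/\partial h_i^\pm$. By Lemma \ref{lem:nobreak}, we may count the other two types at $\lambda=0$, where the equations for $u$ and the $v_i$ decouple.

A handle strip without punctures then has the same chord at both ends, so it is trivial. In type (I), what remains is the count of curves $u$ that are $\delta$-close to $\Sigma$ and have boundary on $K$ pushed to depth $c$. This count is one by Lemma \ref{lem:stable}. In type (II), $u$ has zero energy and is trivial, and the count is $n_\pm(c)$.
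\end{proof}

\section{Proofs Of The Main Results}\label{sec:proofs}

In this section, we compute the homology of the complex above and remove the action bound.

Let $c_j$ be any sequence of small numbers decreasing to zero. By Lemma \ref{lem:monotone}, there are non-degenerate perturbations $\alpha_j$ of $\alpha_{c_j}$ on $M$ with
\begin{equation}\label{eq:order}
(c_{j+1}/c_j)^2\,\alpha_j\le\alpha_{j+1}\le\alpha_j .
\end{equation}
For example, take $\alpha_j=(1+\varepsilon_j\chi f_j)\alpha_{c_j}$. Here $\chi$ is a fixed cutoff vanishing only near $\partial M$, the functions $f_j:M\to[1,2]$ are generic, and $\varepsilon_j$ decreases rapidly. We make it decrease so fast that, for each $L$ in a sequence tending to infinity, Remark \ref{rmk:generic} applies for all large $j$.

Let $V_j^a$ be the degree one part of $ECH^a(M,\alpha_j)$, and put $d=\dim ECH(M)$. For $a<b$ outside the spectrum, define
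\[
R_j(a,b)=\op{rank}\big(V_j^a\to V_j^b\big)\qquad\text{and}\qquad R(a,b)=\op{rank}\big(ECH^a(Y;K)\to ECH^b(Y;K)\big).
\]
The second rank refers to the original $J$. By Theorem \ref{thm:cont}(b) and Corollary \ref{cor:standard}, both ranks can be computed using the structures chosen above for any $L>b$.

\subsection{The Filtered Homology}

\begin{lemma}[Ranks]\label{lem:ranks} Fix $a<b$ outside the spectrum. For large $j$, we have $R_j(a,b)=2^rR(a,b)$ if $n_+(c_j)=n_-(c_j)=1$. Otherwise $R_j(a,b)=0$, provided that $r\ge1$.
\end{lemma}

\begin{proof} Write $c=c_j$. Suppose first that $n_\pm(c)=0$ for one of the signs. Then multiplication by $h_1^\pm$, with $(h_1^\pm)^2=0$, is a null-homotopy of the identity that raises action by $O(c)$. So the rank is zero.

Now suppose that $n_\pm(c)=1$. Let $(C,\partial)=ECC^L(Y;K)$ with $L>b$, and let
\[
\tilde C=C\otimes(\Z/2)[T_1^{\pm1},\dots,T_r^{\pm1}]\otimes{\textstyle\bigwedge}(h_1^\pm,\dots,h_r^\pm),
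\]
with differential $\partial_0+\partial_1$. This squares to zero, since it commutes with the $T_i$ and is the ECH differential on the generators with $k=0$ and on their boundaries.

The elements $\eta_i=h_i^++T_ih_i^-$ are $\partial_0$-cycles, and we use them in place of the $h_i^-$. The factor $(\Z/2)[T_i^{\pm1}]\otimes\bigwedge(h_i^+)$ is the cellular chain complex of the real line. Contracting each line to the origin gives a deformation retraction
\[
\pi:(\tilde C,\partial_0)\to C\otimes{\textstyle\bigwedge}(\eta_1,\dots,\eta_r),
\]
with inclusion $\iota$ and homotopy $H$, such that $\pi H=0$, $H\iota=0$ and $H^2=0$. The map $\pi$ sets $T_i=1$ and $h_i^+=0$, so $\pi\partial_1=\partial\pi$.

The operator $H\partial_1$ is nilpotent, since $\partial_1$ strictly lowers $\cA(\Theta)$. By the homological perturbation lemma, the maps
\[
\pi,\qquad\iota'=\sum_{n\ge0}(H\partial_1)^n\iota\qquad\text{and}\qquad H'=\sum_{n\ge0}(H\partial_1)^nH
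\]
form a homotopy equivalence between $(\tilde C,\partial_0+\partial_1)$ and $2^r$ copies of $(C,\partial)$. None of them increases $\cA(\Theta)$, and each increases $|k|$ by at most a constant independent of $c$. By Lemma \ref{lem:orbits}, they raise action by $O(c)$. Since $a$ and $b$ are outside the spectrum, the ranks agree for small $c$.
\end{proof}

\begin{lemma}[Uniform Generation]\label{lem:generation} There is $a_0$ such that $R_j(a,b)\ge d$ for all $j$ and all $b>a\ge a_0$.
\end{lemma}

\begin{proof} By Lemma \ref{lem:dimension}, we can choose $a_0$ so that $V_0^{a_0}\to ECH(M,\alpha_0)$ is onto. By \eqref{eq:order} and Theorem \ref{thm:cont}(c), for large $b'$ the inclusion map $V_0^{a_0}\to V_0^{b'}$ factors through $V_j^a\to V_j^b$.
\end{proof}

\begin{lemma}[The Handle Count]\label{lem:n} We have $n_+(c)=n_-(c)=1$ for all small $c$.
\end{lemma}

\begin{proof} These numbers do not depend on $Y$, so we may test them on one example. Take $Y=[-1,1]\times D^*S^1$, let $K_\pm$ be the zero sections, and perturb the contact form in the interior to be non-degenerate. Then $Y_K$ is $S^3$ minus two balls, with one suture on each sphere. Its sutured Floer homology has dimension two \cite[Prop.~9.14]{Ju}, so $d=4$. If $n_+(c_j)n_-(c_j)=0$ along a sequence $c_j\to0$, then Lemmas \ref{lem:ranks} and \ref{lem:generation} contradict each other.
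\end{proof}

For all $a<b$ outside the spectrum, we conclude that
\begin{equation}\label{eq:ranks}
R_j(a,b)=2^rR(a,b)\qquad\text{for large }j.
\end{equation}

\subsection{Removing The Action Bound}

\begin{proof}[Proof of Theorem \ref{thm:main}] By Lemma \ref{lem:dimension}, it suffices to prove that
\begin{equation}\label{eq:goal}
2^r\dim ECH(Y;K)=d.
\end{equation}
We have $\dim ECH(Y;K)=\sup_a\inf_bR(a,b)$. So Lemma \ref{lem:generation} and \eqref{eq:ranks} show that the left side of \eqref{eq:goal} is at least $d$.

For the reverse inequality, fix $a_1$ outside the spectrum. Choose $a_1<a_2<a_3$ in the same gap of the spectrum, and choose the sequence $c_j$ with $(c_{j+1}/c_j)^2\ge a_1/a_2$. By \eqref{eq:ranks}, there is $j_0$ such that
\[
W_j:=\op{im}\big(V_j^{a_1}\to V_j^{a_3}\big)=\op{im}\big(V_j^{a_2}\to V_j^{a_3}\big)\qquad\text{for all }j\ge j_0 .
\]
By \eqref{eq:order}, the map that defines $W_{j+1}$ factors as
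\[
V_{j+1}^{a_1}\to V_j^{a_2}\to V_j^{a_3}\to V_{j+1}^{a_3}.
\]
So $W_{j+1}$ lies in the image of $W_j$. By induction, $W_j$ lies in the image of $V_{j_0}^{a_3}$.

The space $V_{j_0}^{a_3}$ is finite dimensional, so there is $b$ with $R_{j_0}(a_3,b)\le d$. The composition $V_{j_0}^{a_3}\to V_j^{a_3}\to V_j^b$ factors through $V_{j_0}^{a_3}\to V_{j_0}^b$. Hence $R_j(a_1,b)\le d$ for every $j\ge j_0$. For each $j$, this argument uses only finitely many of the maps in Theorem \ref{thm:cont}(c). By \eqref{eq:ranks}, $2^rR(a_1,b)\le d$. Since $a_1$ was arbitrary, this proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:refined}] It suffices to treat each $K$ separately. Let $A\in H_1(Y,K)$ have boundary $\sum_i([K_i^+]-[K_i^-])\in H_0(K)$. Closing it up through the handles gives a degree one class $\hat A\in H_1(M)$. The correspondence $A\mapsto\hat A$ is a bijection, since it is a map of torsors over $H_1(Y_K)$. The generator $T^kh\Theta$ lies in the class corresponding to $[\Theta]$. So the proof of \eqref{eq:ranks} applies class by class.

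By Lemma \ref{lem:generation}, $V_j^a\to ECH(M,\alpha_j)$ is onto for $a\ge a_0$, and hence it is onto in each class. Together with Theorem \ref{thm:cont}(a), this gives
\[
\dim ECH(M,\hat A)\le2^r\dim ECH_A(Y;K).
\]
By \eqref{eq:goal}, the two sides have the same finite sum over $A$. So they are equal. The left side does not depend on $J$. A path of contact forms on $Y$ that is constant near $\partial Y$ induces such a path on $M$, so (a) follows from Theorem \ref{thm:cont}(a).

For (b), take two almost complex structures and choose the perturbations $\alpha_j$ small enough for both. The left side of \eqref{eq:ranks} is then the same for both, and so is $R(a,b)$. The groups $ECH^L(Y;K)$ are finite dimensional and change only across the discrete spectrum. Such a persistence module is determined by these ranks.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:closed}] For fixed $\mathfrak d$, the colimit is the Legendrian ECH of $W(\Lambda)$ with the cores of its annuli. The framed link determines this sutured manifold and these curves, so Theorem \ref{thm:main} gives the first claim. For a knot, there are two balanced sublinks. The empty one gives $SFH(-W(\Lambda),-\Gamma)$. Attaching $2$-handles along both cores gives $W'$ minus two balls, with one suture on each sphere. By \cite[Prop.~9.14]{Ju}, this contributes two copies of $\widehat{HF}(-W')$.
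\end{proof}

\end{document}
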